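\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\iddb}{i\partial\overline{\partial}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\tF}{\widetilde F}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[$L^2$ extension with infinite Ohsawa norm]{$L^2$ extension of holomorphic sections \\ when the Ohsawa norm is infinite}
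\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $L^2$ extension theorems of Demailly and Zhou--Zhu bound an extension by the Ohsawa norm, a limit of integrals over the shells $\{t<\Psi<t+1\}$ of a defining function $\Psi$. Kim and Wang showed that this limit can be infinite for every nonzero section, even when there is a unique log canonical place.

We prove that on a compact K\"ahler manifold no limit is needed. The estimate with the optimal constant holds for a single shell, up to an error which is exponentially small in $|t|$ and polynomial in the curvature of the line bundle. The function $\Psi$ may have arbitrary singularities and the subspace may be non-reduced. For line bundles with smooth metrics, this gives the estimates across several jumping numbers that Demailly asked for in 2015. For log canonical $\Psi$, an infinite Ohsawa norm costs only a subpolynomial factor in the curvature. We also construct a big line bundle on a projective fourfold for which no choice of metric and defining function makes the Ohsawa norm finite.
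\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a closed subspace of a complex manifold $X$ and let $L$ be a line bundle on $X$. An $L^2$ extension theorem makes two assertions: a section $f$ of $K_X+L$ on $Y$ extends to $X$, and the extension is bounded in terms of $f$ with a constant that does not depend on $L$. Most applications of the Ohsawa--Takegoshi theorem \cite{OT87} rest on the second assertion, because in them $L$ runs through an infinite family. This paper is about what remains of the second assertion when the usual norm of $f$ is infinite.

\subsection{Extension theorems with the Ohsawa norm}{\ }

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$, and $\Psi\le0$ is a quasi-plurisubharmonic (quasi-psh) function on $X$, called the \emph{defining function}. Let $\JJ=\JJ(\Psi)$ be the ideal sheaf of germs $g$ with $|g|^2e^{-\Psi}$ locally integrable. Let $Y\ne\emptyset$ be the possibly non-reduced subspace defined by $\JJ$. We fix $\al>0$ and put $\kappa=(1+\al)/\al$.

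We consider line bundles $L$ with a smooth hermitian metric $h$ whose curvature form $\Theta=i\Theta(L,h)$ satisfies
\begin{equation}\label{curv}
\Theta+\iddb\Psi\ge0 \qquad\text{and}\qquad \Theta+(1+\al)\iddb\Psi\ge0 .
\end{equation}
Pointwise norms are taken with respect to $\omega$ and $h$, and $\norm{\cdot}$ is the $L^2$ norm on $X$. For a section $V$ of $K_X+L$, put
\[
I_t(V):=\int_{\{t<\Psi<t+1\}}|V|^2e^{-\Psi}\,dV_\omega .
\]
Given $f\in H^0(Y,(K_X+L)|_Y)$, glue local holomorphic extensions of $f$ by a partition of unity to a smooth section $\tF$. The \textbf{Ohsawa norm} of $f$ is given by $\norm{f}^2_\Psi:=\limsup_{t\to-\infty}I_t(\tF)$.

\begin{theorem}[\cite{D15}, \cite{ZZ22}]\label{known}
Assume \eqref{curv}. If $\norm f_\Psi<\infty$, then $f$ has an extension $F\in H^0(X,K_X+L)$ with $\norm F^2\le\kappa\norm f_\Psi^2$.
\end{theorem}

The constant $\kappa$ is optimal \cite{GZ15b, ZZ22}. The hypothesis $\norm f_\Psi<\infty$, however, fails in three basic situations.
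\begin{itemize}
\item If $Y$ involves several jumping numbers of $\Psi$, only sections in the last step of the resulting filtration can have finite norm \cite{D15}.
\item If $\Psi$ is log canonical with analytic singularities, the norm is singular along every component of $Y$ with more than one log canonical place \cite{K21}.
\item For non-analytic $\Psi$ the same can happen with a unique log canonical place. Kim and Wang \cite{KW25} showed that this is the typical case among their toric examples. Theorem~\ref{known} then applies only to $f=0$.
\end{itemize}

In all three situations $f$ is known to extend, by Demailly \cite[Thm.~2.14]{D15}, Cao--Demailly--Matsumura \cite{CDM17} and Zhou--Zhu \cite[Thm.~1.1]{ZZ22}. These theorems are qualitative, and say nothing about how the size of the extension depends on $(L,h)$. Demailly \cite[Question~2.15]{D15} asked whether his theorem could be made quantitative, noting that with several jumps it is not even clear which norm to put on $f$. In the present generality the question is the following.

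\begin{question}\label{Q}
Is there an $L^2$ estimate for the extension when the Ohsawa norm is infinite, and how does it depend on $(L,h)$?
\end{question}

Earlier work treats special cases. Under strict positivity one can try to perturb $\Psi$, cf.\ \cite{K21}. For powers of a positive line bundle there are asymptotic estimates \cite{R06, F24}. Normal crossing divisors are studied in \cite{CP20}, and replacements for the Ohsawa measure in the case of analytic singularities are proposed in \cite{CC19}. The optimal estimates of \cite{XZ22} involve no limit, but they assume that a holomorphic extension to a whole sublevel set of $\Psi$ is already given.

\subsection{Local extensions}{\ }

We measure the size of $(L,h)$ by a number $\Lambda\ge2$ such that
\begin{equation}\label{Lam}
-\Lambda\omega\le\Theta\le\Lambda\omega .
\end{equation}
Put $r=r_0\Lambda^{-1/2}$, where $r_0>0$ is small and depends only on $(X,\omega,\Psi)$. Choose a maximal $r/2$-separated set $\{x_j\}\subset X$ and a partition of unity $\chi_j$, with $\chi_j$ supported in the geodesic ball $B(x_j,r)$ and $|d\chi_j|\le C/r$. Put $B_j=B(x_j,5r)$.

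A \textbf{system of local extensions} of $f$ is a family $f_\bullet=(f_j)$ of square integrable holomorphic sections of $K_X+L$ on the balls $B_j$, each restricting to $f$ on $Y\cap B_j$. Such systems exist by Cartan's Theorem~B. We write
\[
\tF=\sum_j\chi_jf_j,\qquad \norm{f_\bullet}^2=\sum_j\int_{B_j}|f_j|^2\,dV_\omega,\qquad \norm f_Y=\min_{f_\bullet}\norm{f_\bullet}.
\]
The norm $\norm f_Y$ is computed locally along $Y$, and it is \emph{finite for every} $f$.

\subsection{Main results}{\ }

We answer Question~\ref{Q} by showing that the limit in the Ohsawa norm can be stopped at a finite depth.

\begin{theorem}\label{main}
There are constants $\delta,C,N>0$, depending only on $(X,\omega,\Psi,\al)$, with the following property. Let $(L,h)$ satisfy \eqref{curv} and \eqref{Lam}. Let $f\in H^0(Y,(K_X+L)|_Y)$, and let $f_\bullet$ be a system of local extensions of $f$. Then $f$ extends to $X$, and its extension $F$ of least norm satisfies, for every $t\le-1$,
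\begin{equation}\label{mainest}
(1-\eta)\,\norm F\ \le\ \bigl(\kappa\, I_t(\tF)\bigr)^{1/2}+\eta\,\norm{f_\bullet},\qquad\text{where }\ \eta=C\Lambda^Ne^{\delta t}.
\end{equation}
\end{theorem}

Letting $t\to-\infty$ recovers Theorem~\ref{known}. But $I_t(\tF)$ is always finite, and \eqref{mainest} has content as soon as $|t|$ exceeds a fixed multiple of $\log\Lambda$. The first consequence answers Demailly's question for line bundles with smooth metrics, for any number of jumps and any singularities of $\Psi$.

\begin{corollary}\label{poly}
There are $C,N>0$, depending only on $(X,\omega,\Psi,\al)$, such that in the setting of Theorem~\ref{main}
\[
C^{-1}\norm f_Y\le\norm F\le C\Lambda^N\norm f_Y .
\]
\end{corollary}

Indeed, the restrictions of $F$ form a system of local extensions and the balls $B_j$ have bounded overlap, which gives the first inequality. For the second, choose $t$ with $\eta=1/2$ (enlarging $C$ so that $t\le -1$) and use $I_t(\tF)\le Ce^{-t}\norm{f_\bullet}^2$. Some power of $\Lambda$ is necessary here, see Remark~\ref{sharp}.

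For log canonical $\Psi$ the loss is much smaller. Recall that $\Psi$ is \textbf{log canonical} if $e^{-c\Psi}$ is integrable for all $c<1$. Then $Y$ is reduced \cite[\S2]{D15}, and
\begin{equation}\label{M}
M(t):=\int_{\{t<\Psi<t+1\}}e^{-\Psi}\,dV_\omega\le C_\ep\, e^{\ep|t|}\qquad\text{for every }\ep>0 .
\end{equation}
If $Y$ is smooth, fix a smooth retraction of a neighborhood of $Y$ onto $Y$, and a smaller tubular neighborhood $U$. Let $\mu_t$ be the push-forward to $Y$ of the restriction of $e^{-\Psi}dV_\omega$ to $U\cap\{t<\Psi<t+1\}$. This is a finite measure, of mass at most $M(t)$. The Ohsawa measure, when it exists, is its limit as $t\to-\infty$.

\begin{theorem}\label{lc}
Suppose that $\Psi$ is log canonical. For every $K>0$ there is $A>0$, independent of $(L,h)$ and $f$, such that the following hold in the setting of Theorem~\ref{main} for all $t\le-A\log\Lambda$.
\begin{enumerate}
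\item $\displaystyle \norm F\le(1+\Lambda^{-K})\bigl(\kappa M(t)\bigr)^{1/2}\sup_Y|f|+\Lambda^{-K}\norm f_Y$.
\item If $Y$ is smooth, then $\displaystyle \norm F\le(1+\Lambda^{-K})\Bigl(\kappa\int_Y|f|^2d\mu_t\Bigr)^{1/2}+\Lambda^{-K}\norm f_{L^2(Y)}$.
\end{enumerate}
\end{theorem}

By \eqref{M}, the factor $M(-A\log\Lambda)$ is $O(\Lambda^\ep)$ for every $\ep>0$. For example, fix $(L,h)$ satisfying \eqref{curv} and a line bundle $P$ with a smooth \emph{semipositive} metric. Sections of $K_X+L+kP$ then extend from any $Y$ with a loss polynomial in $k$. In the log canonical case the loss is $k^{o(1)}$, whatever the log canonical places are.

One might hope to avoid these estimates by choosing a better defining function. Our last result shows that this is not always possible. The obstruction found in \cite{KW25} can be a property of the line bundle itself.

\begin{theorem}\label{example}
There are a smooth projective fourfold $X$, an abelian surface $Y\subset X$ and a big line bundle $L$ with $H^0(Y,(K_X+L)|_Y)\ne0$ such that the following hold.
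\begin{enumerate}
\item There are $h$ and $\Psi$ satisfying \eqref{curv} with $\al=1/4$, such that $\Psi$ is log canonical, defines $Y$, and has a unique log canonical place.
\item For \emph{every} smooth metric $h'$ on $L$ and \emph{every} defining function $\Psi'$ of $Y$ with $i\Theta(L,h')+\iddb\Psi'\ge0$, each nonzero section on $Y$ has infinite Ohsawa norm.
\item If $P$ is any line bundle with a smooth metric whose curvature lies between $0$ and $\Lambda\omega$, then every section $f$ of $K_X+L+P$ on $Y$ has an extension $F$ with
\[
\norm F^2\le C(\log\Lambda)^{1/2}\int_Y|f|^2\,dV_Y,
\]
where $C$ is independent of $P$, its metric and $\Lambda\ge2$.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{main} is a contraction argument. The twisted $\db$-estimate at depth $t$ turns a smooth extension into an almost holomorphic one, as in \cite{D15, CDM17, ZZ22}. Those papers then let $t\to-\infty$. We keep $t$ fixed, repair the result by local holomorphic sections, and use it as the next input. The repaired section differs from $\tF$ by local sections of $\JJ$. By strong openness, these have exponentially small mass at depth $t$, so each round removes a definite part of the excess norm.

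\begin{remark}
We treat only compact $X$ and smooth $h$. We do not know whether the remaining dependence on $\Lambda$ in Theorem~\ref{lc} and Theorem~\ref{example}(3) can be removed.
\end{remark}

Section 2 contains the local estimates, and Section 3 the approximate extension at a fixed depth. The theorems are proved in Section 4.

\section{Local estimates}

From now on, $C$ and $N$ denote positive constants that depend only on $(X,\omega,\Psi,\al)$ and may change from line to line. We write
\[
\norm V_a^2=\int_X|V|^2e^{-a\Psi}\,dV_\omega .
\]
Since $\Psi\le0$, this increases with $a$. We take $r_0$ so small that all balls used below are pseudoconvex and lie in charts of a fixed finite atlas.

\subsection{Frames}{\ }

\begin{lemma}\label{frame}
Fix $R\ge1$, and let $r_0$ be small in terms of $R$. On every ball $B(x,Rr)$, the bundle $K_X+L$ has a holomorphic frame $e$ with $C_R^{-1}\le|e|\le C_R$ and $|d\log|e||\le C_R/r$.
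\end{lemma}

\begin{proof}
This is standard. Work on a coordinate ball of radius $\rho$ comparable to $Rr$, which contains $B(x,Rr)$ with room to spare. By the Poincar\'e lemma, $\Theta=d\beta$ for a real $1$-form $\beta$ with $|\beta|\le C\Lambda\rho$. By H\"ormander's estimate and interior regularity, $\db b=\beta^{0,1}$ has a solution with $|b|\le C\Lambda\rho^2\le C_R$ on a smaller ball. The function $u=2\operatorname{Im}b$ satisfies $\iddb u=\Theta$. Its Laplacian is $O(\Lambda)$, so $|du|\le C_R/r$ on $B(x,Rr)$. The metric $he^u$ is flat, so $L$ has a holomorphic frame of squared norm $e^{-u}$. Multiply it by $dz_1\wedge\dots\wedge dz_n$.
\end{proof}

Together with the Cauchy estimates, Lemma~\ref{frame} gives
\begin{equation}\label{lip}
\sup_X\bigl(|\tF|+|\nabla\tF|\bigr)\le C\Lambda^N\norm{f_\bullet},
\end{equation}
where $\nabla$ is the Chern connection.

\subsection{Sections of the multiplier ideal}{\ }

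Let $|\JJ|$ be a continuous function on $X$ that is locally comparable to $(\sum|g_i|^2)^{1/2}$, where the $g_i$ are local generators of $\JJ$. The strong openness theorem \cite{GZ15a} states that every germ in $\JJ(\Psi)$ lies in $\JJ((1+\ep)\Psi)$ for some $\ep>0$. By this theorem, Skoda's integrability theorem and compactness, there is $\delta_0\in(0,1)$ such that
\begin{equation}\label{open}
\int_X|\JJ|^2e^{-(1+\delta_0)\Psi}dV_\omega<\infty\qquad\text{and}\qquad\int_Xe^{-\delta_0\Psi}dV_\omega<\infty .
\end{equation}

\begin{lemma}\label{gain}
Let $g$ be a holomorphic section of $(K_X+L)\otimes\JJ$ on $B(x,2r)$. Then
\[
\int_{B(x,r)}|g|^2e^{-(1+\delta_0)\Psi}dV_\omega\le C\Lambda^N\int_{B(x,2r)}|g|^2\,dV_\omega .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{frame} we may assume that $g$ is a function. In view of \eqref{open} and the mean value inequality, it suffices to prove that
\begin{equation}\label{schwarz}
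|g|\le Cr^{-N}\,|\JJ|\,\sup_{B(x,3r/2)}|g|\qquad\text{on }B(x,r).
\end{equation}
Let $\pi:X'\to X$ be a principalization of $\JJ$ \cite{H64}. Cover $X'$ by finitely many coordinate polydiscs, in such a way that the half-size polydiscs still cover and $|\JJ|\circ\pi$ is comparable to the modulus of a monomial $z^m$ in each chart.

Let $\zeta$ be a point of a half-size polydisc with $\pi(\zeta)\in B(x,r)$. Since $\pi$ is Lipschitz, there is a uniform $c>0$ such that the closed polydisc with center $\zeta$ and radius $cr$ lies in the chart and is mapped into $B(x,3r/2)$. On it, $g\circ\pi=z^mG$ with $G$ holomorphic.

Consider the torus centered at $\zeta$ whose $i$-th radius is $cr$ if $|\zeta_i|\le cr/2$, and $cr/4$ otherwise. On this torus $|z_i|\ge cr/4$ for all $i$. The maximum principle gives $|G(\zeta)|\le(4/cr)^{|m|}\sup_{B(x,3r/2)}|g|$, which proves \eqref{schwarz}.
\end{proof}

\section{Approximate extension at a fixed depth}

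\subsection{Two results of Demailly}{\ }

The first is a twisted estimate with an error term.

\begin{proposition}[{\cite[Prop.~3.12]{D15}}]\label{twisted}
Let $(\Omega,\omega)$ be a K\"ahler manifold which admits some complete K\"ahler metric, and let $E$ be a smooth hermitian line bundle on $\Omega$. Let $s,\tau$ be smooth bounded positive functions, and put
\[
\mathrm B=\bigl[\,s\,i\Theta(E)-\iddb s-\tau^{-1}i\partial s\wedge\db s,\ \Lambda_\omega\bigr],
\]
where $\Lambda_\omega$ is the adjoint of $\omega\wedge\cdot$. Let $b>0$ be a number such that $\mathrm B+b$ is positive on $E$-valued $(n,1)$-forms. If $g$ is a $\db$-closed $L^2$ form of this type and $Q^2:=\int\langle(\mathrm B+b)^{-1}g,g\rangle\,dV_\omega<\infty$, then $g=\db x+e$ with
\[
\int\frac{|x|^2}{s+\tau}\,dV_\omega+\frac1b\int|e|^2\,dV_\omega\le Q^2 .
\]
\end{proposition}

The second is the regularization theorem \cite[Thm.~6.1]{D94}. It gives quasi-psh functions $\Psi_\nu$ decreasing to $\Psi$, smooth outside analytic sets $Z_\nu$, with $\iddb\Psi_\nu\ge\gamma-o(1)\,\omega$ whenever $\gamma$ is a continuous form with $\iddb\Psi\ge\gamma$. The functions $\Psi_\nu$ do not depend on $\gamma$, see \cite[\S3]{ZZ22}.

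Apply this with $\gamma=-\Theta$ and $\gamma=-\Theta/(1+\al)$, and subtract constants tending to $0$. We obtain $\Psi_\nu\to\Psi$ pointwise and $\ep_\nu\to0$ such that
\begin{equation}\label{reg}
\Psi-\ep_\nu\le\Psi_\nu<0,\qquad \Theta+c\,\iddb\Psi_\nu\ge-\ep_\nu\omega\quad\text{for all }c\in[1,1+\al].
\end{equation}
The manifold $X\setminus Z_\nu$ carries a complete K\"ahler metric, and a $\db$-equation between $L^2$ forms on it holds on all of $X$ \cite[Thm.~1.5, Lemma~6.9]{D82}.

\subsection{The estimate}{\ }

For $0<\lambda\le1$, put
\[
\NN_\lambda(V)=\bigl(\norm V^2+\lambda^{-1}\norm{\db V}_1^2\bigr)^{1/2}.
\]
The next proposition is a form of the main step of \cite{CDM17} and \cite{ZZ22}. The auxiliary functions come from the method of \cite{B13, GZ15b}. We give the proof because we need the exact shape of the estimate.

\begin{proposition}\label{approx}
Let $t\le-1$, $0<\lambda\le1$, and $T=\{\Psi<t+1\}$. Let $W$ be a smooth section of $K_X+L$ with $\norm{\db W}_1<\infty$. Then there is an $L^2$ section $V$ with $\norm{V-W}_1<\infty$ and
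\[
\NN_\lambda(V)\le\bigl((1+e^t)\,\kappa\,I_t(W)\bigr)^{1/2}+\norm{1_TW}+(\al\kappa/\lambda)^{1/2}\norm{1_T\,\db W}_1 .
\]
\end{proposition}

\begin{proof}
\emph{Auxiliary functions.} Choose a smooth function $\theta$ on $\RR$ with compact support in $(t,t+1)$, such that $0\le\theta\le1+e^t$ and $\int\theta=1$. Let $v$ be the convex function with $v''=\theta$ and $v(y)=y$ for $y\ge t+1$. Then $0\le v'\le1$, $v'=0$ on $(-\infty,t]$, and $v(y)\ge\max(y,t)$.

For $\sigma>0$, put
\[
w(\sigma)=\kappa-e^{-\sigma},\qquad S(\sigma)=\al^{-2}+\int_0^\sigma w,\qquad s=\frac Sw,\qquad \tau=\frac w{w'}-s,\qquad u=-\log w .
\]
The function $w^2-w'S$ vanishes at $0$, and its derivative $w'(w+S)$ is positive. Hence $\tau>0$ and $s'=\tau w'/w>0$, so $s\ge s(0)=1/\al$. Since $(sw)'=w$, we have $s'-su'=1$. Differentiating this gives $su''-s''=-s'u'$. Altogether,
\begin{equation}\label{ode}
s'-su'=1,\qquad su''-s''=\frac{s'^2}{\tau},\qquad \frac w{s+\tau}=e^{-\sigma},\qquad \frac1\al\le w\le\kappa .
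\end{equation}

\emph{Curvature.} On $X\setminus Z_\nu$, evaluate these functions at $\sigma=-v(\Psi_\nu)\in(0,|t|]$, and give $E=L$ the metric $he^{-\Psi_\nu}w$. By \eqref{ode},
\begin{align*}
s\,i\Theta(E)-\iddb s-\tau^{-1}i\partial s\wedge\db s
&=s(\Theta+\iddb\Psi_\nu)+\iddb\bigl(v(\Psi_\nu)\bigr)\\
&=s\Theta+\bigl(s+v'(\Psi_\nu)\bigr)\iddb\Psi_\nu+\theta(\Psi_\nu)\,i\partial\Psi_\nu\wedge\db\Psi_\nu .
\end{align*}
We have $1\le(s+v')/s\le1+\al$. So by \eqref{reg} this form is at least
\[
\theta(\Psi_\nu)\,i\partial\Psi_\nu\wedge\db\Psi_\nu-\ep'_\nu\omega,\qquad \ep'_\nu:=s(|t|)\,\ep_\nu\to0 .
\]

\emph{Solving.} Put $b_\nu=\ep_\nu'+\lambda/\al$ and $g=\db\bigl((1-v'(\Psi_\nu))W\bigr)=g_1+g_2$, where
\[
g_1=-\theta(\Psi_\nu)\,\db\Psi_\nu\wedge W,\qquad g_2=(1-v'(\Psi_\nu))\,\db W .
\]
The form $g$ is in $L^2$ for the metric of $E$, since the bounded quasi-psh function $\max(\Psi_\nu,t)$ has its gradient in $L^2$. The curvature bound gives
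\[
\langle(\mathrm B+b_\nu)^{-1}g_1,g_1\rangle\le\theta(\Psi_\nu)|W|^2,\qquad
\langle(\mathrm B+b_\nu)^{-1}g_2,g_2\rangle\le(\al/\lambda)|g_2|^2 .
\]
Let $Q_\nu$ be the quantity $Q$ of Proposition~\ref{twisted}. The triangle inequality, the bound $w\le\kappa$ and dominated convergence give
\[
\limsup_\nu Q_\nu\le Q_\infty:=\bigl((1+e^t)\kappa I_t(W)\bigr)^{1/2}+(\al\kappa/\lambda)^{1/2}\norm{1_T\db W}_1 .
\]
Proposition~\ref{twisted} and \eqref{ode} yield $g=\db x_\nu+e_\nu$ with
\[
\int|x_\nu|^2e^{v(\Psi_\nu)-\Psi_\nu}dV_\omega+\frac1{\al b_\nu}\int|e_\nu|^2e^{-\Psi_\nu}dV_\omega\le Q_\nu^2 .
\]
Both weights are at least $1$, so the equation $\db\bigl((1-v'(\Psi_\nu))W-x_\nu\bigr)=e_\nu$ holds on $X$.

\emph{The limit.} After passing to a subsequence, $x_\nu e^{(v(\Psi_\nu)-\Psi_\nu)/2}$ and $e_\nu e^{-\Psi_\nu/2}$ converge weakly in $L^2$. The reciprocals of the two exponential factors are bounded by $1$ and converge almost everywhere. Hence $x_\nu$ and $e_\nu$ have weak limits $x$ and $e$, and since $\al b_\nu\to\lambda$,
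\[
\int|x|^2e^{v(\Psi)-\Psi}dV_\omega+\lambda^{-1}\norm e_1^2\le Q_\infty^2 .
\]
Put $V=(1-v'(\Psi))W-x$, so that $\db V=e$. Since $v(\Psi)\ge\Psi$ and $1-v'(\Psi)\le1_T$, we get $\NN_\lambda(V)\le\norm{1_TW}+Q_\infty$. Finally $V-W=-v'(\Psi)W-x$. The first term vanishes on $\{\Psi\le t\}$, and $\norm x_1<\infty$ because $v\ge t$.
\end{proof}

\section{Proofs of the main results}

\subsection{Repairing an almost holomorphic extension}{\ }

Fix $f$ and $f_\bullet$ as in Theorem~\ref{main}. Let $\VV$ be the set of $L^2$ sections $V$ of $K_X+L$ with
\[
\norm{V-\tF}_1<\infty\qquad\text{and}\qquad\norm{\db V}_1<\infty .
\]
The differences $f_j-f_k$ have coefficients in $\JJ$, and $\db\tF=\sum_j\db\chi_j\wedge(f_j-f_k)$ on $B_k$. Hence $\tF\in\VV$.

\begin{lemma}\label{repair}
For every $V\in\VV$ there is a smooth $W\in\VV$ such that
\begin{align}
\norm{W-\tF}_{1+\delta_0}&\le C\Lambda^N\bigl(\norm V+\norm{\db V}_1+\norm{f_\bullet}\bigr),\label{rep1}\\
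\norm{\db W}_{1+\delta_0}&\le C\Lambda^N\norm{\db V}_1 .\label{rep2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{curv}, the metric $he^{-\Psi}$ has psh local weights. H\"ormander's theorem on $B_j$ therefore gives $y_j$ with $\db y_j=\db V$ and
\begin{equation}\label{horm}
\int_{B_j}|y_j|^2e^{-\Psi}dV_\omega\le C\int_{B_j}|\db V|^2e^{-\Psi}dV_\omega ,
\end{equation}
where $C$ does not depend on the weight. The section $g_j=V-y_j$ is holomorphic on $B_j$. The difference
\[
g_j-f_j=(V-\tF)+(\tF-f_j)-y_j
\]
is locally square integrable against $e^{-\Psi}$, so it has coefficients in $\JJ$.

Put $W=\sum\chi_jg_j$, so that $W-\tF=\sum\chi_j(g_j-f_j)$. Apply Lemma~\ref{gain} to each $g_j-f_j$ and sum over $j$. With \eqref{horm} and bounded overlap, this gives \eqref{rep1}.

On $B(x_k,r)$ we have $\db W=\sum_j\db\chi_j\wedge(y_k-y_j)$. Only indices $j$ with $\dist(x_j,x_k)<2r$ contribute, and for these $B(x_k,2r)\subset B_j$. The section $y_k-y_j=g_j-g_k$ is holomorphic on $B(x_k,2r)$ with coefficients in $\JJ$. Lemma~\ref{gain}, \eqref{horm} and $|d\chi_j|\le C/r$ give \eqref{rep2}.
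\end{proof}

It is essential that the right side of \eqref{rep2} involves only $\db V$. This is what makes the next argument uniform in $\lambda$.

\subsection{Proof of Theorem~\ref{main}}{\ }

Put $\delta=\delta_0/2$. Fix $t\le-1$ and $0<\lambda\le1$, and let $T=\{\Psi<t+1\}$. For any section or form $G$,
\begin{equation}\label{deep}
\norm{1_TG}\le\norm{1_TG}_1\le Ce^{\delta t}\norm G_{1+\delta_0}.
\end{equation}
Also $\vol(T)\le Ce^{2\delta t}$ by \eqref{open}, so \eqref{lip} gives $\norm{1_T\tF}\le C\Lambda^Ne^{\delta t}\norm{f_\bullet}$.

Let $V\in\VV$, and let $W$ be given by Lemma~\ref{repair}. Since $\lambda\le1$, we obtain from \eqref{deep}
\begin{align*}
I_t(W)^{1/2}&\le I_t(\tF)^{1/2}+C\Lambda^Ne^{\delta t}\bigl(\NN_\lambda(V)+\norm{f_\bullet}\bigr),\\
\norm{1_TW}&\le C\Lambda^Ne^{\delta t}\bigl(\NN_\lambda(V)+\norm{f_\bullet}\bigr),\\
\lambda^{-1/2}\norm{1_T\db W}_1&\le C\Lambda^Ne^{\delta t}\,\NN_\lambda(V).
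\end{align*}
Proposition~\ref{approx} applied to $W$ now gives $V'\in\VV$ with
\begin{equation}\label{contract}
\NN_\lambda(V')\le(1+\eta')\bigl(\kappa I_t(\tF)\bigr)^{1/2}+\eta'\bigl(\NN_\lambda(V)+\norm{f_\bullet}\bigr),
\end{equation}
where $\eta'=C\Lambda^Ne^{\delta t}\ge e^t$ does not depend on $\lambda$ or $V$.

Put $\eta=2\eta'$ and suppose that $\eta<1$. The number $m_\lambda=\inf_{\VV}\NN_\lambda$ is finite, because $\tF\in\VV$. Take the infimum over $V$ in \eqref{contract}, and use $(1-\eta')/(1+\eta')\ge1-\eta$. We find
\begin{equation}\label{mlam}
(1-\eta)\,m_\lambda\le\bigl(\kappa I_t(\tF)\bigr)^{1/2}+\eta\norm{f_\bullet}.
\end{equation}
The right side is independent of $\lambda$.

Choose $V_\lambda\in\VV$ with $\NN_\lambda(V_\lambda)\le m_\lambda+\lambda$, and let $\lambda\to0$. Then $V_\lambda$ is bounded in $L^2$ and $\norm{\db V_\lambda}_1\to0$. A subsequence converges weakly to a holomorphic section $F$, whose norm satisfies the bound \eqref{mlam}.

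Let $g_{j,\lambda}=V_\lambda-y_{j,\lambda}$ be the holomorphic sections from the proof of Lemma~\ref{repair}. By \eqref{horm}, $y_{j,\lambda}\to0$ in $L^2(B_j)$. So $g_{j,\lambda}\to F$ weakly, and hence locally uniformly on $B_j$. Sections of a coherent ideal are closed under locally uniform limits. Therefore $F-f_j$ has coefficients in $\JJ$, that is, $F|_Y=f$.

Since $\eta<1$ for $t$ sufficiently negative, $f$ extends. The extension of least norm satisfies \eqref{mainest} whenever $\eta<1$, and \eqref{mainest} is trivial when $\eta\ge1$. \qed

\subsection{Proof of Theorem~\ref{lc}}{\ }

Write $d=\dist(\cdot,Y)$ and $S_t=\{t<\Psi<t+1\}$. By the \L ojasiewicz inequality, $d^k\le C|\JJ|$ for some integer $k\ge1$. H\"older's inequality, \eqref{open} and \eqref{M} give some $\delta'>0$ with
\begin{equation}\label{dist}
\int_{S_t}d^2e^{-\Psi}dV_\omega\le C\Bigl(\int_{S_t}|\JJ|^2e^{-\Psi}dV_\omega\Bigr)^{1/k}M(t)^{1-1/k}\le Ce^{2\delta't}.
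\end{equation}

(1) Take $f_\bullet$ with $\norm{f_\bullet}=\norm f_Y$. Since $\tF=f$ on $Y$, \eqref{lip} gives
\[
|\tF|\le\sup_Y|f|+C\Lambda^N\norm f_Y\,d .
\]
By \eqref{dist},
\[
I_t(\tF)^{1/2}\le M(t)^{1/2}\sup_Y|f|+C\Lambda^Ne^{\delta't}\norm f_Y .
\]
Insert this in \eqref{mainest} and take $A$ large.

(2) If $B_j$ misses $Y$, put $f_j=0$. Otherwise use a chart $(z',z'')$, from a fixed finite family, in which $Y=\{z''=0\}$. Let $e$ be a frame given by Lemma~\ref{frame} on $B(x_j,Rr)$, with $R$ a large constant depending only on these charts. Write $f=g(z')\,e$ on $Y$, and put $f_j=g(z')\,e$ on $B_j$. Then $\norm{f_\bullet}\le C\norm f_{L^2(Y)}$ by bounded overlap.

Let $\Pi$ be the retraction. By \eqref{lip},
\[
|\tF|\le1_U\cdot|f|\circ\Pi+C\Lambda^N\norm f_{L^2(Y)}\,d\qquad\text{on }X .
\]
Here we used that $\dist(z,\Pi(z))\le Cd(z)$ on $U$, and that $d$ is bounded below outside $U$. Hence
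\[
I_t(\tF)^{1/2}\le\norm f_{L^2(\mu_t)}+C\Lambda^Ne^{\delta't}\norm f_{L^2(Y)},
\]
and we conclude as in (1). \qed

\begin{remark}\label{sharp}
One cannot take $N=0$ in Corollary~\ref{poly}. Let $X=\mathbb P^1\times\mathbb P^1$, $\Psi=\log\frac{|z|^2}{1+|z|^2}$ with $z$ the first coordinate, $\al=1$, and $L=\OO(2,k)$ with the Fubini--Study metrics. Then $\Lambda$ is comparable to $k$. The local extensions used in (2) show that $\norm f_Y^2\le Ck^{-1}\norm f^2_{L^2(Y)}$. The mean value inequality in $z$ shows that every extension has $\norm F\ge c\norm f_{L^2(Y)}$, with $c$ independent of $k$.
\end{remark}

\subsection{Proof of Theorem~\ref{example}}{\ }

We use a projective bundle over an abelian surface with a round nef cone, in the manner of Cutkosky \cite{C86}. Minimal singular metrics on such bundles were described by Koike \cite{Ko15}. We prove directly what is needed.

\smallskip
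\emph{The variety.} Let $A=E\times E$ with $E=\CC/\mathbb Z[i]$. We identify a real symmetric $2\times2$ matrix $H$ with the translation invariant form $\pi i\sum H_{jk}\,dz_j\wedge d\bar z_k$. If $H$ is integral, this is the curvature form of a hermitian line bundle. Averaging over translations shows that the class of $H$ contains a closed positive current if and only if $H\ge0$.

Choose hermitian line bundles $L_0,N_1,N_2$ on $A$ with invariant curvature forms such that, for $x=(x_1,x_2)\in\RR^2$, the curvature of $L_0-x_1N_1-x_2N_2$ is
\[
H(x)=\begin{pmatrix}9(x_1+x_2-2)&x_1-x_2\\x_1-x_2&1\end{pmatrix}.
\]
We have $H(1,1)=\operatorname{diag}(0,1)$. After twisting $L_0$ by a flat bundle, we may assume that $L_0-N_1-N_2$ is the pull-back of a line bundle of degree one on the second factor.

Let $X$ be the projective completion of the total space of $N_1\oplus N_2$. Let $D_\infty$ be the divisor at infinity and $Y$ the zero section, and put $L=5D_\infty+L_0$, omitting pull-backs. Then $(K_X+L)|_Y=L_0-N_1-N_2$ has a nonzero section. The space $H^0(X,mL)$ is the sum of the spaces $H^0(A,mL_0-k_1N_1-k_2N_2)$ over $k_1,k_2\ge0$ with $k_1+k_2\le5m$. Since $H(x)$ is positive definite near $(2,2)$, the bundle $L$ is big.

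Put
\[
\widehat Q=\{x\in\RR^2_{\ge0}:H(x)\ge0\}=\{x\in\RR_{\ge0}^2:9(x_1+x_2-2)\ge(x_1-x_2)^2\},
\]
and $Q=\widehat Q\cap\{x_1+x_2\le3\}$. The convex set $\widehat Q$ contains $(c,0)$ and $(0,c)$ for $3\le c\le6$. In particular $\widehat Q\subset Q+\RR^2_{\ge0}$. Moreover $\frac54Q\subset\widehat Q$. Indeed, for $x\in Q$ and $y=x_1-x_2$ we have $|y|\le3$, so
\[
9\bigl(\tfrac54(x_1+x_2)-2\bigr)\ge\tfrac54y^2+\tfrac92\ge\tfrac{25}{16}y^2 .
\]

Let $w_i$ be the tautological section of $N_i$ on $X\setminus D_\infty$, and put
\[
\xi_i=\log|w_i|^2,\qquad \varrho=\log(|w_1|^2+|w_2|^2),\qquad p=\max_{x\in Q}\langle x,\xi\rangle .
\]
Call a function $G$ on $X\setminus D_\infty$ \emph{admissible} if $h_{L_0}e^{-G}$ has psh local weights. The function $\langle x,\xi\rangle$ is admissible for $x\in\widehat Q$. Taking suprema, we see that $p$, $\frac54p$ and $c\varrho$ for $3\le c\le6$ are admissible. So is any convex function of $\varrho$ with slopes in $[3,6]$.

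\smallskip
\emph{The defining function.} Let $a$ be a smooth convex function with $a(\varrho)=0$ for $\varrho\le1$ and $a(\varrho)=5\varrho-10$ for $\varrho\ge3$. Then $h=h_{L_0}e^{-a(\varrho)}$ extends to a smooth metric on $L$. Put
\[
\Psi=\max(p,4\varrho)-\tfrac45a(\varrho)-c_0,
\]
with the constant $c_0$ chosen so that $\Psi\le0$.

We have $p\ge3\max_i\xi_i\ge3\varrho-3\log2$ everywhere, and $p\le3\varrho$ where $\varrho\ge0$. Thus $\Psi=p-c_0$ near $Y$, $\Psi$ is locally bounded off $Y$, and $\Psi$ is constant near $D_\infty$. Up to additive constants,
\[
a(\varrho)+\Psi=\max(p,4\varrho)+\tfrac15a(\varrho),\qquad a(\varrho)+\tfrac54\Psi=\max(\tfrac54p,5\varrho).
\]
The second function is admissible. The first equals $\max(p,4\varrho)$ on $\{\varrho<1\}$, and on $\{\varrho>0\}$ it is a convex function of $\varrho$ with slopes in $[4,5]$. So it is admissible too. This proves \eqref{curv} with $\al=1/4$.

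\smallskip
\emph{Two volume estimates.} Write $\xi=(-s-q,-s+q)$. After integration over the angles, the volume element of a fiber near $Y$ is comparable to $e^{-2s}ds\,dq$. For $x\in Q$ and $y=x_1-x_2$ we have $\langle x,\xi\rangle\le-2s-sy^2/9-qy$. Maximizing over $y$ gives the upper bound below. Taking $x$ on the parabola with $y=-q/s$ gives the lower bound:
\begin{equation}\label{pbound}
\frac{8q^2}{9s}\le p+2s\le\frac{9q^2}{4s}\qquad(|q|\le s).
\end{equation}

For $t\ll0$, the region where $|t|+3\le2s\le|t|+4$ and $|q|\le\sqrt s$ lies in $\{p<t\}$. Hence, for every open set $O$ meeting $Y$, there is $c_O>0$ with
\begin{equation}\label{lower}
\vol(O\cap\{p<t\})\ge c_O\,e^t|t|^{1/2}\qquad(t\ll0).
\end{equation}

Now consider the shell $\{t<p<t+1\}$ for $t\ll0$. On it $\xi_1,\xi_2<0$, so $|q|\le s$. For fixed $q$, the variable $s$ ranges over an interval of length at most $1/2$, because $x_1+x_2\ge2$ on $Q$. If $s\le|t|$, then $p+2s\ge8q^2/(9|t|)$ by \eqref{pbound}. If $s>|t|$, then $p+2s\ge s\ge|q|$. Therefore
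\begin{equation}\label{upper}
\int_{\{t<p<t+1\}}e^{-p-2s}\,ds\,dq\le\int_\RR\bigl(e^{-8q^2/(9|t|)}+e^{-|q|}\bigr)dq\le C|t|^{1/2}.
\end{equation}

\smallskip
\emph{Proof of (1) and (3).} By \eqref{upper}, $\Psi$ is log canonical. By \eqref{lower}, $e^{-\Psi}$ is not integrable near any point of $Y$. So $\Psi$ defines $Y$. Locally along $Y$, it differs by a bounded function from the toric psh function with Newton convex body $Q+\RR^2_{\ge0}$. The boundary of this body is a parabola near $(1,1)$, so there is only one supporting line at that point. By \cite[\S2.4]{KW25}, the log canonical place is unique. This proves (1).

Take the bundle projection as the retraction. Then \eqref{upper} gives $\mu_t\le C|t|^{1/2}dV_Y$ for $t\ll0$. The bundle $L+P$ satisfies \eqref{curv}, and it satisfies \eqref{Lam} with $C\Lambda$ in place of $\Lambda$. So (3) follows from Theorem~\ref{lc}(2).

\smallskip
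\emph{Proof of (2).} Write $h'e^{-\Psi'}=h_{L_0}e^{-G}$, so that $G$ is admissible. Let $G^*(z,\xi)$ be the maximum of $G$ on the torus $\{\log|w_i|^2=\xi_i\}$ in the fiber over $z\in A$. This function is admissible as well, and it is convex and nondecreasing in $\xi$. For $x\in\RR^2$, put
\[
G_x(z)=\inf_{\xi\in\RR^2}\bigl(G^*(z,\xi)-\langle x,\xi\rangle\bigr).
\]
Kiselman's minimum principle \cite{Ks78} says that the infimum over the fiber variables of a torus invariant psh function is psh or identically $-\infty$. In local trivializations it shows that either $G_x\equiv-\infty$, or $H(x)+\iddb G_x\ge0$ on $A$. In the second case $H(x)\ge0$, and also $x\in\RR^2_{\ge0}$ because $G^*$ is nondecreasing in $\xi$. Thus $G_x\equiv-\infty$ unless $x\in\widehat Q$.

We also have $G_x(z)\le G^*(z,0)\le C$. By Legendre duality and the inclusion $\widehat Q\subset Q+\RR^2_{\ge0}$,
\[
G^*(z,\xi)=\sup_{x\in\widehat Q}\bigl(\langle x,\xi\rangle+G_x(z)\bigr)\le p(\xi)+C\qquad\text{for }\xi_1,\xi_2\le0 .
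\]
Hence $\Psi'\le p+C$ near $Y$.

Suppose that some $f\ne0$ had finite Ohsawa norm for $\Psi'$. Choose an open set $O$ meeting $Y$ on which $|\tF|$ is bounded below. The integrals of $e^{-\Psi'}$ over $O\cap\{t<\Psi'<t+1\}$ then stay bounded as $t\to-\infty$. Summing over shells gives $\vol(O\cap\{\Psi'<t\})\le Ce^t$. Since $\Psi'\le p+C$, this contradicts \eqref{lower}. \qed

\end{document}
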